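\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{theoremint}{Theorem}
\theoremstyle{remark}
\newtheorem*{setting}{Setting and notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\LL}{\mathfrak{L}}
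\newcommand{\hA}{\mathfrak{h}_{\mathcal{A}}}
\newcommand{\hB}{\mathfrak{h}_{\mathcal{B}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Hur}{\mathcal{H}\mathrm{ur}(\Gamma,\xi)_{g,n}}
\newcommand{\bHur}{\overline{\mathcal{H}\mathrm{ur}}(\Gamma,\xi)_{g,n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Twisted conformal blocks via infinitesimal lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Damiolini's theorem that the sheaves of covacua attached to cyclic coverings of curves are vector bundles on the Hurwitz stack $\bHur$, and that they carry a projectively flat logarithmic connection. Local freeness is obtained by lifting conformal blocks along an arbitrary infinitesimal deformation. One argument covers smooth and nodal curves, and it uses neither the connection nor the factorization rules.
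\end{abstract}

\maketitle

\section{Introduction}

Tsuchiya, Ueno and Yamada \cite{TUY} attached vector bundles on the moduli of stable pointed curves to the integrable representations of an affine Lie algebra. Damiolini \cite{Dam} extended their construction to the case where a group $\Gamma$ of prime order acts on a simple Lie algebra $\g$, and the curve comes with a $\Gamma$-covering. Functions with values in $\g$ are then replaced by equivariant functions on the covering, and one obtains a \emph{sheaf of covacua} on a Hurwitz stack. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Dam}.

\begin{theoremint}[Theorem \ref{thm-main}]
The sheaf of covacua $\VV_\ell(\V_1,\dots,\V_n)$ is locally free of finite rank on $\bHur$. It has a projectively flat connection on $\Hur$, with logarithmic singularities along the boundary.
\end{theoremint}

The proof in \cite{Dam}, and that of the generalization by Hong and Kumar \cite{HK}, follow the plan of \cite{TUY} as streamlined by Looijenga \cite{Loo}; see \cite{DamSurvey} for a recent survey and \cite{DM} for the logarithmic connection. First, the connection gives local freeness over smooth curves. Next one proves a propagation theorem for arbitrary representations, after Beauville \cite{Bea}, and deduces the factorization rules. Finally one constructs and algebraizes a special smoothing of a nodal curve, and extends the factorization isomorphism along it. For untwisted vertex algebras, Damiolini, Gibney and Krashen \cite{DGK} dispense with factorization, but keep the connection and the smoothing family.

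Our proof of local freeness needs none of these steps. It rests on an elementary observation (Lemma \ref{lem-key}): a smooth module over an affine Lie algebra is integrable, hence semisimple, as soon as the invariants of each congruence subalgebra are finite dimensional. The conformal blocks of a curve lie in a module $N$ over the affine Lie algebra attached to the nodes and to some auxiliary points. The estimate that gives coherence also gives this finiteness for $N$. A deformation of the curve over an Artinian ring $R$ is trivial away from the chosen points, and defines an action on $N\otimes R$ with the same finiteness property. So the surjection $N\otimes R\to N$ splits, and the lifting of a conformal block becomes an explicit problem in one irreducible module. Propagation of vacua, which enters the definition of the sheaf when a component is unmarked, follows in a few lines. The connection is constructed last. Because the sheaf is then known to be a vector bundle, its one nonformal property can be checked on a single smooth curve.

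Several ingredients are borrowed. The module $N$ is the dual fusion product of Kazhdan and Lusztig \cite{KL}, developed for vertex algebras by Huang and Lepowsky and, in higher genus, by Gui and Zhang \cite{GZ}. The closest precedent is Gui's use of its semisimplicity to prove untwisted factorization \cite[Chapter 4]{Gui}; there the module structure is obtained from propagation theorems, and local freeness from the connection and sewing. Lemma \ref{lem-finite} is the standard finiteness argument \cite[\S2.5]{Sor}. The gluing tensor in Lemma \ref{lem-local} and the formula for the connection are those of \cite{TUY}. The kernel in Lemma \ref{lem-scalar} is modelled on the $r$-matrices of Knizhnik--Zamolodchikov type equations (compare \cite{KT}). What is new, to our knowledge, is the use of Lemma \ref{lem-key} in place of propagation, and its application to $N\otimes R$.

Section \ref{sec-prelim} states the results we quote and proves two lemmas on affine Lie algebras. Section \ref{sec-covacua} introduces the covacua and the module $N$. Local freeness is proved in Section \ref{sec-free}, and the connection is constructed in Section \ref{sec-conn}.

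\begin{setting}
The following data are fixed.
\begin{itemize}
\item An algebraically closed field $k$ with $\operatorname{char}k=0$. Unadorned tensor products are over $k$.
\item A group $\Gamma$ of prime order acting on a simple, simply connected group $G$, and so on $\g=\mathrm{Lie}(G)$.
\item The invariant form $(\,|\,)$ on $\g$ for which long roots have square length $2$, an orthonormal basis $\{J_\nu\}$, and the dual Coxeter number $\check h$.
\item An integer $\ell>0$. We write $P_\ell$ for the set of dominant weights of level at most $\ell$, and $V_\lambda$ for the irreducible $\g$-module of highest weight $\lambda$, with dual $V_{\lambda^*}$.
\end{itemize}
\end{setting}

\section{Preliminaries on coverings and affine Lie algebras}\label{sec-prelim}

\subsection{Hurwitz stacks}

An object of $\bHur$ over $S$ is a $\Gamma$-covering $q\colon\Xt\to X=\Xt/\Gamma$ of proper nodal curves over $S$, with ramification data $\xi$ and with $X$ of genus $g$, together with disjoint sections $\sigma_1,\dots,\sigma_n$ of the smooth locus of $X$. The map $q$ is \'etale over the nodes, over the sections, and over the generic points of each fibre. The curve $X$, marked by the sections and the branch locus, is stable. Smooth curves form the open substack $\Hur$. We use two standard facts.

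\begin{enumerate}
\item[(G1)] The stack $\bHur$ is a smooth Deligne--Mumford stack of finite type over $k$, and the complement $\Delta$ of $\Hur$ is a normal crossing divisor \cite[Th\'eor\`emes 5.1.5 and 6.3.1]{BR}.
\item[(G2)] Near a node, a family of nodal curves is \'etale locally given by $u_+u_-=\tau$, for a function $\tau$ on the base. Over an Artinian local $k$-algebra $(R,\m)$ with residue field $k$, the complete local ring at a node is $R[\![u_+,u_-]\!]/(u_+u_--\tau)$ with $\tau\in\m$ \cite[Tag 0C58]{Stacks}.
\end{enumerate}

The sheaf of Lie algebras attached to the covering is $\h=(\g\otimes q_*\Oo_{\Xt})^\Gamma$. Its sections are the equivariant $\g$-valued functions on $\Xt$.

\subsection{Integrable representations}

For a $k$-algebra $R$ and finitely many variables $t_i$, put
\[
\LL(R)=\bigoplus_i\g\otimes R(\!(t_i)\!),\qquad F^m=\bigoplus_i\g\otimes t_i^mR[\![t_i]\!],\qquad
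\omega(\eta,\zeta)=\sum_i\Res\,(d\eta_i|\zeta_i).
\]
By an \emph{$\LL(R)$-module} we always mean a smooth module of level $\ell$ over the central extension defined by $\omega$. This is an $R$-module $M$ with an $R$-bilinear action of $\LL(R)$, such that
\[
\eta\circ\zeta-\zeta\circ\eta=[\eta,\zeta]+\ell\,\omega(\eta,\zeta)
\qquad\text{and}\qquad M=\bigcup_{m\geq1}M[m],
\]
where $M[m]$ is the set of vectors killed by $F^m$. An $\LL(k)$-module is \emph{integrable} if all $et_i^j$ act locally nilpotently, for $j\in\ZZ$ and $e$ a root vector with respect to any Cartan subalgebra. These $e$ span $\g$, because their span is stable under $G$.

For one variable and $\lambda\in P_\ell$, let $\Hh_\lambda$ be the irreducible quotient of the $\LL(k)$-module induced from the representation $V_\lambda$ of $F^0$. We quote three classical results. They are usually stated over $\mathbb C$, and their algebraic proofs are valid over $k$.

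\begin{enumerate}
\item[(K1)] The module $\Hh_\lambda=\bigoplus_{d\geq0}\Hh_\lambda(d)$ is integrable and graded by finite dimensional spaces. For $a\in\g$ the operator $at^j$ has degree $-j$, and $\Hh_\lambda[1]=\Hh_\lambda(0)=V_\lambda$. The graded dual, on which $at^j$ acts as minus the transpose of $at^{-j}$, is $\Hh_{\lambda^*}$ \cite[Chapters 9, 10, 12]{Kac}.
\item[(K2)] Every integrable module is a direct sum of modules $\Hh_\lambda$ with $\lambda\in P_\ell$. This is the complete reducibility theorem \cite[Theorem 10.7]{Kac}, in the form given in \cite{DLM} and \cite[Theorem 3.20]{Li}.
\item[(K3)] On every module the Sugawara operators
\[
L_m=\frac1{2(\ell+\check h)}\sum_\nu\Big(\sum_{j\geq0}J_\nu t^{m-j}\circ J_\nu t^{j}+\sum_{j<0}J_\nu t^{j}\circ J_\nu t^{m-j}\Big)
\]
satisfy $[L_m,at^j]=-j\,at^{m+j}$ \cite[\S12.8]{Kac}.
\end{enumerate}

In several variables, an integrable module is a direct sum of tensor products of modules $\Hh_\lambda$. To see this, apply (K2) in the first variable and proceed by induction with the spaces of highest weight vectors.

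Given $\lambda_1,\dots,\lambda_n\in P_\ell$, we write $V=\bigotimes_iV_{\lambda_i}$, $\Hh=\bigotimes_i\Hh_{\lambda_i}$ and $\Hh_R=\Hh\otimes R$. The $\LL(R)$-module $\Hh_R$ is generated by $\Hh_R[1]=V\otimes R$. By Schur's lemma for $V$, its endomorphism ring is $R$.

\begin{rmk}\label{rmk-intrinsic}
The module $\Hh_\lambda\otimes R$ does not depend on the coordinate $t$ of $R[\![t]\!]$: it is the quotient of the module induced from $V_\lambda\otimes R$ by the largest submodule meeting $V_\lambda\otimes R$ trivially. Indeed, any submodule meeting $V_\lambda\otimes R$ trivially is stable under $L_0$, so it is graded and lies in positive degrees. Its image in $\Hh_\lambda\otimes R$ is zero, since a nonzero piece of lowest degree would be killed by $F^1$.
\end{rmk}

\subsection{Finiteness and semisimplicity}

\begin{lem}\label{lem-finite}
Let $\bb\subset\LL(R)$ be an $R$-submodule. If $\LL(R)/(\bb+F^0)$ is finitely generated over $R$, then so is $\Hh_R/\bb\Hh_R$.
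\end{lem}

\begin{proof}
Choose generators $E_1,\dots,E_r$ of the first quotient of the form $et_i^j$, with $e$ a root vector. A product of operators can be reordered modulo shorter products, so that the factors from $\bb$ stand on the left and those from $F^0$ on the right. Hence $\Hh_R/\bb\Hh_R$ is generated by the spaces $E_1^{j_1}\cdots E_r^{j_r}V$. By local nilpotence only finitely many of them are nonzero.
\end{proof}

We call a module $M$ \emph{quasi-finite} if $\dim_kM[m]<\infty$ for all $m\geq1$.

\begin{lem}\label{lem-key}
A quasi-finite $\LL(k)$-module $M$ is integrable. In particular it is semisimple.
\end{lem}

\begin{proof}
Let $E=et_i^j$ with $e$ a root vector, so that $(\ad e)^4=0$. Fix $m\geq1$ and put $m'=m+4|j|$. For $\zeta\in F^{m'}$, the first four iterated commutators of $\zeta$ with $E$ lie in $F^m$ and have no central term, and the fourth is zero. Moving $\zeta$ to the right therefore gives $\zeta E^rM[m]=0$ for every $r\geq0$. Thus
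\[
W=\sum_{r\geq0}E^rM[m]\subset M[m']
\]
is finite dimensional. Choose $h$ in the $i$-th copy of $\g$ with $[h,e]=2e$. Then $h$ preserves $M[m]$ and $[h,E]=2E$, so both $h$ and $E$ preserve $W$. As $E$ shifts the generalized eigenvalues of $h$ by $2$, it is nilpotent on $W\supset M[m]$.
\end{proof}

\section{The sheaf of covacua and the dual fusion product}\label{sec-covacua}

\subsection{The sheaf of covacua}

Let $\V_i$ be an irreducible representation of $\sigma_i^*\h$ of level at most $\ell$. This means that \'etale locally, once a lift of $\sigma_i$ to $\Xt$ identifies $\sigma_i^*\h$ with $\g\otimes\Oo_S$, we have $\V_i\cong V_{\lambda_i}\otimes\Oo_S$ for some $\lambda_i\in P_\ell$.

Consider a family over $S=\Spec R$, of finite type over $k$, and put $P=\bigcup_i\sigma_i(S)$. Assume for now that
\begin{equation}\label{eq-affine}
P\text{ meets every irreducible component of every geometric fibre of }X.
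\end{equation}
Then $Y=\Xt\setminus q^{-1}(P)$ is affine, and we put $\hA=H^0(X\setminus P,\h)=(\g\otimes\Oo(Y))^\Gamma$. Working \'etale locally on $S$, choose lifts $p_i$ of the $\sigma_i$, local equations $t_i$ of the $p_i$, and isomorphisms $\V_i\cong V_{\lambda_i}\otimes R$. Write $\LL_P(R)$ for the algebra $\LL(R)$ in these variables, and $\eta\mapsto\eta_P$ for Laurent expansion at the $p_i$. Sections of $\h$ act on $\Hh_R$ through this map.

\begin{defi}
The module of \emph{covacua} is $\VV=\Hh_R/\hA\Hh_R$. A \emph{conformal block} is an element of $\Hom_R(\VV,R)$.
\end{defi}

The algebra $\LL_P(R)$ consists of the sections of $\h$ on the punctured formal neighbourhood of $P$, and $\omega$ is intrinsic. So by Remark \ref{rmk-intrinsic} the modules $\Hh_R$ and $\VV$ are independent of the choices. The formation of $\VV$ commutes with base change, because taking $\Gamma$-invariants does in characteristic zero. When \eqref{eq-affine} fails, one locally adds auxiliary sections labelled by the trivial representation. We check in Section \ref{subsec-prop} that the results glue. They form the sheaf $\VV_\ell(\V_1,\dots,\V_n)$ of \cite{Dam}.

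A \emph{projectively flat logarithmic connection} on a vector bundle is a rule which locally assigns to $\theta\in\T(-\log\Delta)$ an operator $\nabla_\theta$, defined up to adding a function, with $\nabla_\theta(fv)=\theta(f)v+f\nabla_\theta v$. Modulo functions, the rule must be $\Oo$-linear and preserve brackets.

\begin{thm}\label{thm-main}
The sheaf $\VV_\ell(\V_1,\dots,\V_n)$ is locally free of finite rank on $\bHur$, and it carries a projectively flat logarithmic connection.
\end{thm}

We begin with coherence.

\begin{prop}\label{prop-coherent}
If $\bb\subset\hA$ is an $R$-submodule with $\hA/\bb$ finitely generated, then $\Hh_R/\bb\Hh_R$ is finitely generated. In particular, so is $\VV$.
\end{prop}

\begin{proof}
The quotient $\LL_P(R)/F^0$ is the module of polar parts of $\h$ along $P$. Hence $\LL_P(R)/(\hA+F^0)$ embeds in the finitely generated module $H^1(X,\h)$, and Lemma \ref{lem-finite} applies.
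\end{proof}

\subsection{The dual fusion product}\label{subsec-N}

Here $R=k$. Let $Z\subset X$ be a finite set disjoint from $P$ and from the branch locus. It may contain nodes. Choose a point of $\Xt$ over each $z\in Z$ and a formal coordinate on each branch through that point. Let $\LL_Z(k)$ be the algebra $\LL(k)$ in these variables. A section $\eta$ in
\[
\hB=H^0(X\setminus(P\cup Z),\h)
\]
has expansions $\eta_P\in\LL_P(k)$ and $\eta_Z\in\LL_Z(k)$, with the following properties.

\begin{enumerate}
\item[(a)] The map $\hB\to\LL_Z(k)/F^m$ is onto for all $m$. Indeed, one can prescribe finitely many Laurent coefficients at finitely many points of the normalization of the affine curve $Y$, and then average over $\Gamma$.
\item[(b)] We have $\omega(\eta_P,\zeta_P)+\omega(\eta_Z,\zeta_Z)=0$. This is the residue theorem for the $\Gamma$-invariant form $(d\eta|\zeta)$ on the normalization of $\Xt$, divided by $|\Gamma|$.
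\item[(c)] The algebra $\hA$ is the preimage of $\oo_0=F^1\oplus\bigoplus_{z\in Z}\g\subset\LL_Z(k)$. At a node, $\g$ is embedded diagonally in the two branches.
\end{enumerate}

For $m\geq1$ let $\bb_m\subset\hA$ be the preimage of $F^m\subset\LL_Z(k)$, and set
\[
N=\bigcup_{m\geq1}(\Hh/\bb_m\Hh)^*\subset\Hom_k(\Hh,k).
\]

\begin{prop}\label{prop-N}
The space $N$ is a quasi-finite $\LL_Z(k)$-module, with action determined by
\begin{equation}\label{eq-action}
\eta_Z\,\psi=-\psi\circ\eta_P\qquad(\eta\in\hB,\ \psi\in N).
\end{equation}
The conformal blocks are exactly the vectors of $N$ killed by $\oo_0$.
\end{prop}

\begin{proof}
Let $\eta\in\hB$ act on $\Hom_k(\Hh,k)$ by $\eta\cdot\psi=-\psi\circ\eta_P$. By (b),
\[
\eta\cdot\zeta\cdot\psi-\zeta\cdot\eta\cdot\psi=[\eta,\zeta]\cdot\psi+\ell\,\omega(\eta_Z,\zeta_Z)\psi.
\]
If $\bb_m$ kills $\psi$ and $\zeta_Z\in F^{-j}$ with $j\geq0$, this shows that $\bb_{m+j}$ kills $\zeta\cdot\psi$. So $N$ is stable under $\hB$. Moreover $\zeta\cdot\psi$ depends only on $\zeta_Z$ modulo $F^m$, so by (a) the action extends to $\LL_Z(k)$, with $N[m]=(\Hh/\bb_m\Hh)^*$. This space is finite dimensional by Proposition \ref{prop-coherent}. The last assertion follows from (a) and (c).
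\end{proof}

\section{Local freeness of the sheaf of covacua}\label{sec-free}

Up to and including Proposition \ref{prop-lift}, $(R,\m)$ is an Artinian local $k$-algebra with residue field $k$. In particular $R(\!(u)\!)=k(\!(u)\!)\otimes R$.

\subsection{Lifting invariant vectors}

For each $z$ in a finite set $Z$, let $\Oo_z$ be either $R[\![u]\!]$ or $R[\![u_+,u_-]\!]/(u_+u_--\tau)$, where $\tau\in\m$ depends on $z$. The first ring maps to $R(\!(u)\!)$. The second maps to $R(\!(u_+)\!)\times R(\!(u_-)\!)$ by
\[
u_+\mapsto(u_+,\tau/u_-),\qquad u_-\mapsto(\tau/u_+,u_-).
\]
Let $\LL_Z(R)$ be the algebra $\LL(R)$ in all these variables, and let $\oo\subset\LL_Z(R)$ be the image of $\bigoplus_z\g\otimes\Oo_z$. Its image in $\LL_Z(k)$ is the algebra $\oo_0$ described in (c).

\begin{lem}\label{lem-local}
Let $M$ be a quasi-finite $\LL_Z(R)$-module. Every vector of $M/\m M$ killed by $\oo_0$ lifts to a vector of $M$ killed by $\oo$.
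\end{lem}

\begin{proof}
Restriction to $\LL_Z(k)$ does not change the spaces $M[m]$. By Lemma \ref{lem-key} we can therefore write $M=M'\oplus\m M$ as $\LL_Z(k)$-modules, and decompose $M'$ into irreducibles. We may assume that our vector lies in one summand $\bigotimes_zM_z$ of $M'$, where $M_z=\Hh_\lambda$ at a smooth point and $M_z=\Hh_\lambda\otimes\Hh_\mu$ at a node. It suffices to lift it to the $\LL_Z(R)$-module $(\bigotimes_zM_z)\otimes R$, which maps to $M$ by multiplication. The invariants of $\oo_0$ in $\bigotimes_zM_z$ are the tensor product of the invariants in the factors, so we may treat each $z$ separately.

At a smooth point $\oo=\oo_0\otimes R$, and the constant lift works. At a node the invariants are $(V_\lambda\otimes V_\mu)^\g$, which is zero unless $\mu=\lambda^*$. In that case let $\epsilon_d\in\Hh_\lambda(d)\otimes\Hh_\lambda(d)^*$ be the identity tensor, so that $\epsilon_0$ spans the invariants. Consider the finite sum
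\[
\epsilon=\sum_{d\geq0}\tau^d\epsilon_d\in M_z\otimes R.
\]
For $a\in\g$ and $j\geq0$, both $(au_+^j)\epsilon_{d+j}$ and $-(au_-^{-j})\epsilon_d$ represent the map $au_+^j\colon\Hh_\lambda(d+j)\to\Hh_\lambda(d)$, by (K1). Also $(au_+^j)\epsilon_d=0$ for $d<j$. Hence $\epsilon$ is killed by $(au_+^j,\,a\tau^ju_-^{-j})$, which is the image of $a\otimes u_+^j$. By symmetry it is killed by the image of $a\otimes u_-^j$. These elements span $\oo$ topologically over $R$, so $\epsilon$ is the required lift of $\epsilon_0$.
\end{proof}

\subsection{Lifting conformal blocks}

Take any family over $R$ satisfying \eqref{eq-affine}, with closed fibre $\Xt_0\to X_0$. Choose a finite set $Z\subset X_0$, disjoint from $P$ and from the branch locus, which contains all nodes and meets every irreducible component. Then $U=\Xt\setminus q^{-1}(Z)$ is affine and smooth over $R$.

\begin{lem}\label{lem-trivial}
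There is a $\Gamma$-equivariant isomorphism of deformations $U\cong U_0\times\Spec R$ under which the sections $p_i$ are constant.
\end{lem}

\begin{proof}
By flatness it suffices to find an equivariant retraction $U\to U_0$ that is constant on the sections $\gamma p_i$, $\gamma\in\Gamma$. Suppose one is given modulo a square-zero ideal of $R$. As $U_0$ is smooth and $U$ is affine, its extensions to $U$ that are constant on these sections form a nonempty affine space over $k$. The group $\Gamma$ acts on this space by affine maps, and the barycentre of an orbit is an equivariant extension. We conclude by induction on the length of $R$.
\end{proof}

Fix such an isomorphism, and take the coordinates $t_i$ constant as well. By (G2), identify the complete local ring of $\Xt$ at a chosen point over $z\in Z$ with a ring $\Oo_z$ as above. Let $\hB$ and $N$ be the objects of Section \ref{subsec-N} for the closed fibre, with the induced coordinates. Then
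\[
H^0(X\setminus(P\cup Z),\h)=\hB\otimes R,
\]
compatibly with expansion at $P$. A section $\eta\in\hB\otimes R$ has two expansions in $\LL_Z(R)$. The first, $\eta_Z$, is the $R$-linear extension of the expansion on the closed fibre. The second, $\eta'_Z$, is its pullback along the maps $\Spec R(\!(u)\!)\to\Spec\Oo_z\to\Xt$, one for each branch. If $\eta$ is regular on $X\setminus P$, then $\eta'_Z\in\oo$. The two expansions differ by a change of variable.

\begin{lem}\label{lem-alpha}
There is a bicontinuous automorphism $\alpha$ of the $R$-Lie algebra $\LL_Z(R)$ which preserves $\omega$, is the identity modulo $\m$, and satisfies $\eta'_Z=\alpha(\eta_Z)$ for all $\eta\in\hB\otimes R$.
\end{lem}

\begin{proof}
Fix a branch, and let $C$ be the component of $\Xt_0$ containing it. On functions, the two expansions are ring maps to $R(\!(u)\!)$ that agree modulo $\m$. A series with nonzero reduction is invertible, so they induce $k$-algebra maps $\iota,\iota'\colon k(C)\to R(\!(u)\!)$. Choose a uniformizer $w\in k(C)$ on the branch, and use $\iota$ to write $R(\!(u)\!)=R(\!(w)\!)$. Then $\iota'(w)=w+\delta$ with $\delta\in\m R(\!(w)\!)$. The finite Taylor series
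\[
\alpha(f)=f(w+\delta)=\sum_{j\geq0}\delta^jf^{(j)}/j!
\]
defines a continuous $R$-algebra endomorphism of $R(\!(w)\!)$. It has a continuous inverse because $\alpha-1$ is nilpotent. The maps $\alpha\iota$ and $\iota'$ agree on $k(w)$ and modulo $\m$. Since $k(C)$ is finite and separable over $k(w)$, they are equal. Finally the substitution preserves residues of differential forms, because
\[
\alpha(f)\,d(w+\delta)-f\,dw=d\Big(\sum_{j\geq1}\delta^jf^{(j-1)}/j!\Big).
\]
Now tensor with $\g$ and sum over the branches.
\end{proof}

\begin{prop}\label{prop-lift}
Every conformal block on the closed fibre lifts to a conformal block over $R$.
\end{prop}

\begin{proof}
Let $M=N\otimes R\subset\Hom_R(\Hh_R,R)$, with the $R$-linear extension of \eqref{eq-action} twisted so that $\zeta\in\LL_Z(R)$ acts as $\alpha^{-1}(\zeta)$. By Proposition \ref{prop-N} and Lemma \ref{lem-alpha} this is a quasi-finite module, and $M/\m M=N$ with its original action. By Lemma \ref{lem-local}, a conformal block in $N$ lifts to some $\psi\in M$ killed by $\oo$. For $\eta\in H^0(X\setminus P,\h)$ we have $\eta'_Z\in\oo$, and therefore
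\[
\psi\circ\eta_P=-\eta_Z\,\psi=-\alpha^{-1}(\eta'_Z)\,\psi=0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-free}
For every family satisfying \eqref{eq-affine} over a base of finite type, $\VV$ is locally free of finite rank.
\end{cor}

\begin{proof}
By Proposition \ref{prop-coherent}, base change and the local criterion of flatness, we may assume that the base is Artinian local with residue field $k$. Lift a basis of the conformal blocks of the closed fibre. This gives a map $\VV\to R^r$ which is bijective modulo $\m$. It is onto, hence split, and its kernel vanishes by Nakayama's lemma.
\end{proof}

\subsection{Independence of the auxiliary sections}\label{subsec-prop}

Let $\mathbf 1$ be the generator of $V_0=k\subset\Hh_0$.

\begin{prop}[Propagation of vacua]\label{prop-vacua}
Assume \eqref{eq-affine}, and let $\VV'$ be the module of covacua obtained by adding a section labelled by the trivial representation. Then $v\mapsto v\otimes\mathbf 1$ induces an isomorphism $\VV\to\VV'$.
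\end{prop}

\begin{proof}
The map is well defined because $F^0$ kills $\mathbf 1$. By Corollary \ref{cor-free} we may check on closed fibres, so let $R=k$ and let $Z$ consist of the new point. An element of $(\VV')^*$ is a linear map $f\colon\Hh_0\to\Hom_k(\Hh,k)$ with $f(\eta_Zv)=-f(v)\circ\eta_P$ for $\eta\in\hB$ and $v\in\Hh_0$. Such a map takes values in $N$, because each $v$ is killed by some $F^m$. Thus $(\VV')^*=\Hom_{\LL_Z(k)}(\Hh_0,N)$, while $\VV^*=N[0]$. The transpose of our map is $f\mapsto f(\mathbf 1)$. It is bijective because $N$ is a direct sum of modules $\Hh_\lambda$, and $\Hh_\lambda[0]=V_\lambda^\g$.
\end{proof}

For an arbitrary family, auxiliary sections ensuring \eqref{eq-affine} exist \'etale locally, and can be taken disjoint from any given finite set of sections. Two disjoint choices are compared through their union, by Proposition \ref{prop-vacua}. Two arbitrary choices are compared through a third which is disjoint from both. Insertions of $\mathbf 1$ at different sections commute. So, passing to a further disjoint choice, we see that the comparisons are canonical and satisfy the cocycle condition. Hence $\VV_\ell(\V_1,\dots,\V_n)$ is defined on all of $\bHur$, and by Corollary \ref{cor-free} it is locally free of finite rank. This proves the first half of Theorem \ref{thm-main}.

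\section{The projective connection}\label{sec-conn}

\subsection{The action of vector fields}

Consider a family over $S=\Spec R$ satisfying \eqref{eq-affine}, with the choices of Section \ref{sec-covacua}. Let $D$ be a $\Gamma$-invariant $k$-derivation of $\Oo(Y)$ extending a derivation $\theta$ of $R$. Let $d_i=\sum_mc_{i,m}t_i^{m+1}$ be the expansion of $Dt_i$ at $p_i$. As $t_i$ is an \'etale coordinate, $D$ acts on expansions at $p_i$ as $\theta+d_i\partial_{t_i}$, where $\theta$ is applied to the coefficients. In particular it acts on $\LL_P(R)$. Define an operator on $\Hh_R=\Hh\otimes R$ by
\[
\nabla_D=1\otimes\theta-\sum_{i,m}c_{i,m}L^{(i)}_m,
\]
where $L_m^{(i)}$ acts on the $i$-th factor. The sum is finite on each vector, and by (K3)
\begin{equation}\label{eq-nabla}
[\nabla_D,f]=\theta(f)\quad(f\in R),\qquad[\nabla_D,\zeta]=D\zeta\quad(\zeta\in\LL_P(R)).
\end{equation}
Since $D$ preserves $\hA$, the operator $\nabla_D$ descends to $\VV$. Since the endomorphism ring of $\Hh_R$ is $R$, the relations \eqref{eq-nabla} determine $\nabla_D$ up to an element of $R$. Modulo $R$, it follows that $\nabla_D$ is independent of the choices, is $R$-linear in $D$, and satisfies $[\nabla_D,\nabla_{D'}]=\nabla_{[D,D']}$.

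\subsection{Vertical vector fields}

\begin{lem}\label{lem-scalar}
If $R=k$ and $X$ is smooth, then $\nabla_D$ acts on $\VV$ as a scalar.
\end{lem}

\begin{proof}
The normal bundle of the diagonal in $Y\times Y$ is $\T_Y$. As $Y\times Y$ is affine, there is a function $K(x,y)$, regular except for a simple pole along the diagonal, such that
\[
K(x,y)=\frac{(Dw)(x)}{w(x)-w(y)}+\text{regular}
\]
near the diagonal, for any local coordinate $w$. By averaging we arrange that $K(y,x)=-K(x,y)$ and $K(\gamma x,\gamma y)=K(x,y)$ for $\gamma\in\Gamma$. Put
\[
r(x,y)=\sum_{\gamma\in\Gamma}\sum_\nu K(x,\gamma y)\,J_\nu\otimes\gamma^{-1}J_\nu .
\]
The tensor $\sum_\nu J_\nu\otimes J_\nu$ is $\Gamma$-invariant. So $r$ is equivariant in each variable, and it changes sign when the two variables and the two tensor factors are exchanged together.

Applying the bracket $\g\otimes\g\to\g$ to $r$ kills the term $\gamma=1$. Setting $y=x$ then gives the equivariant function
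\[
\eta(x)=\sum_{\gamma\neq1}\sum_\nu K(x,\gamma x)\,[J_\nu,\gamma^{-1}J_\nu].
\]
The function $K(x,\gamma x)$ can only have poles on $Y$ at fixed points of $\gamma$. At such a point $\gamma$ acts nontrivially on the tangent line. Hence $w(x)-w(\gamma x)$ has a simple zero there, and the invariant vector field $D$ vanishes. So there is no pole, and $\eta\in\hA$.

For $f\in\g\otimes\g\otimes k(\!(s)\!)(\!(t)\!)$, let $\Op_{ij}(f)$ be the operator on $\Hh$ obtained by replacing each monomial $(a\otimes b)s^lt^m$ with $at_i^l\circ bt_j^m$. Only finitely many terms act on a given vector. Let $r_{ij}$ be the expansion of $r$, first in $t=t_j(y)$ at $p_j$ and then in $s=t_i(x)$ at $p_i$. The curves $x=\gamma y$ do not meet $Y\times\{p_j\}$, so the coefficients of the first expansion lie in $\hA\otimes\g$. Therefore
\[
Q=\sum_{i,j}\Op_{ij}(r_{ij})\quad\text{maps $\Hh$ into $\hA\Hh$.}
\]

We compute $Q$. We have $p_i=\gamma p_j$ only for $i=j$ and $\gamma=1$. Hence
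\[
r_{ij}=\delta_{ij}\,\frac{d_i(s)+d_i(t)}{2(s-t)}\sum_\nu J_\nu\otimes J_\nu+f_{ij},\qquad f_{ij}\in\g\otimes\g\otimes k[\![s,t]\!][(st)^{-1}].
\]
Comparing (K3) with the identity
\[
\frac{s^{m+1}+t^{m+1}}{s-t}=\sum_{l\geq0}s^{m-l}t^l+\sum_{l<0}s^lt^{m-l}
\]
shows that the first summands contribute $-(\ell+\check h)\nabla_D$ to $Q$. Exchanging the variables and the tensor factors turns $f_{ij}$ into $-f_{ji}$. So in $\sum_{i,j}\Op_{ij}(f_{ij})$ we may replace each product by half the commutator. This rearrangement is legitimate because both exponents in $f_{ij}$ are bounded below. The commutators vanish for $i\neq j$. For $i=j$ they sum to a scalar plus the bracket of $f_{ii}(t_i,t_i)$, and this bracket is the expansion of $\eta$ at $p_i$. Thus
\[
Q=-(\ell+\check h)\nabla_D+\tfrac12\eta_P+c\qquad\text{for some }c\in k.
\]
Both $Q$ and $\eta_P$ have image in $\hA\Hh$, which proves the lemma.
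\end{proof}

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
Let $S=\Spec R$ be \'etale over $\bHur$, and small enough that we can add auxiliary sections ensuring \eqref{eq-affine} and make the choices of Section \ref{sec-covacua}. Let $\theta\in H^0(S,\T_S(-\log\Delta))$.

The field $\theta$ lifts to $Y$ \'etale locally. This is clear where $Y\to S$ is smooth. Near a node $u_+u_-=\tau$, the function $\tau$ is invertible off $\Delta$. So $\theta(\tau)=f\tau$ with $f$ regular, and we may take $Du_+=fu_+$ and $Du_-=0$. The local lifts form a torsor under the quasi-coherent sheaf of $R$-linear derivations of $\Oo_Y$. Since $Y$ is affine there is a global lift $D$, and by averaging we make it $\Gamma$-invariant. Set $\nabla_\theta=\nabla_D$ on $\VV$.

Two such lifts differ by an $R$-linear derivation $D'$. Then $\nabla_{D'}$ is an endomorphism of the vector bundle $\VV$, and by Lemma \ref{lem-scalar} it is a scalar at every closed point of $S\setminus\Delta$. By (G1), $S$ is reduced and $S\setminus\Delta$ is dense, so $\nabla_{D'}$ is multiplication by a function. Thus $\nabla_\theta$ is well defined modulo functions. It is linear in $\theta$ and preserves brackets, by the consequences of \eqref{eq-nabla} noted above.

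It remains to see that the construction is compatible with Proposition \ref{prop-vacua}. After adding a section we may use the restriction of the same $D$. It is regular along the new section, so only operators $L_m$ with $m\geq-1$ occur there. These kill $\mathbf 1$ by the formula in (K3). The local connections therefore glue to a projectively flat logarithmic connection on $\bHur$.
\end{proof}

\begin{rmk}
We never used that $\Gamma$ is cyclic. The proof applies to any finite group acting freely over the nodes and the marked points, whether or not it preserves a Borel subalgebra of $\g$. That hypothesis enters \cite{HK} through the propagation theorem. Ramified nodes and markings, which are allowed in \cite{HK} but not in \cite{Dam}, are not treated here.
\end{rmk}

\end{document}
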